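\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{{\bf u}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bn}{{\bf n}}
\newcommand{\et}{{\bf e}_{\parallel}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Hamel paradox for large boundary data and obstacles of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary Navier-Stokes equations in a plane exterior domain, with velocity vanishing at infinity. Guo and Hillairet proved that, outside a disk, data close to a strong enough uniform suction admit a one-parameter family of solutions, and that in a restricted range the circulation at infinity selects one of them. We show that this phenomenon requires neither a disk nor nearly uniform data. For every smooth simply connected obstacle and every smooth boundary velocity pointing into it, all large multiples of this velocity admit a continuum of solutions. We then prove uniqueness at given circulation assuming only that the perturbation is small in the scale-invariant norm $\sup|x||{\bf v}(x)|$. Outside a disk, this covers all circulations and all fluxes $2\pi\phi$ with $\phi>2$. For strong suction and moderate slip we also obtain uniqueness in a class of perturbations that need not be small. The proofs combine the maximum principle for the vorticity with a positivity identity for suction profiles.
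\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns steady viscous flows around a planar obstacle. Let $B\subset\R^2$ be the interior of a smooth Jordan curve, with $0\in B$, and let $\Omega=\R^2\setminus\overline B$. Given $\bu^*\in C^\infty(\partial B)$, we look for $(\bu,p)\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{NS}
\left\{
\begin{aligned}
(\bu\cdot\nabla)\bu+\nabla p&=\Delta\bu &&\text{in }\Omega,\\
\dv\bu&=0&&\text{in }\Omega,\\
\bu&=\bu^*&&\text{on }\partial B,\\
\bu(x)&\to0&&\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}
We denote by $\bn$ the unit normal pointing into $B$ and by $\et$ the counterclockwise unit tangent. The flux is $2\pi\phi=\int_{\partial B}\bu^*\cdot\bn$, so that $\phi>0$ corresponds to suction.

Leray's method \cite{Leray,KPR} does not give the last condition in \eqref{NS}, and the Stokes paradox prevents linearization at the rest state \cite{Galdi}. Hillairet and Wittwer \cite{HW} proposed to linearize instead at one of the flows
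\[
\bu_{ref}[\phi,\mu]=-\frac{\phi}{r}\,{\bf e}_r+\frac{\mu}{r}\,{\bf e}_\theta ,
\]
and they treated $\phi=0$, $|\mu|>\sqrt{48}$. Higaki \cite{Higaki} treated $\phi>2$ with a small force. Guo and Hillairet \cite{GH}, and independently Li and Pan \cite{LP}, treated small perturbations of the boundary values in a larger region of parameters $(\phi,\mu)$. Pan and Zhao \cite{PZ} reached large perturbations of a much larger rigid rotation by a boundary layer expansion. In all these works $B$ is a disk and $\bu^*$ is, relative to its size, close to a rotation-invariant field.

Uniqueness fails for \eqref{NS}, as Hamel observed \cite{Hamel}. If $B$ is the unit disk and $\phi_0>2$, the flows
\begin{equation}\label{Hamel}
{\bf H}_\mu=-\frac{\phi_0}{r}\,{\bf e}_r+\Big(\frac{\mu}{r}+(\mu_0-\mu)\,r^{1-\phi_0}\Big){\bf e}_\theta,\qquad\mu\in\R,
\end{equation}
all solve \eqref{NS} with $\bu^*=-\phi_0{\bf e}_r+\mu_0{\bf e}_\theta$. They differ by their \emph{circulation at infinity}, by which we mean the limit of $\frac1{2\pi}\oint_{|x|=R}\bu\cdot{\rm d}x$ as $R\to\infty$. It is proved in \cite{GH} that the part of this family where $\mu$ is close to $\mu_0$ survives small changes of $\bu^*$. The main result of \cite{GH} states that two solutions with the same boundary values coincide provided that
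\begin{itemize}
\item[i)] $\phi_0\in(21/10,3]$ and $|\mu|$ is small;
\item[ii)] both differ from $\bu_{ref}[\phi_0,\mu]$ by a field ${\bf v}$ for which $|x|^{1+\beta+k}|\nabla^k{\bf v}|$ is uniformly small for $k=0,1,2$ and some $\beta>0$.
\end{itemize}
The contraction arguments of \cite{Higaki,LP} give uniqueness for all $\phi_0>2$ and all $\mu$, but only in small balls of weighted spaces of Fourier series that also impose a faster decay than $1/|x|$.

To state our results, we set
\[
\|{\bf v}\|_*=\sup_{x\in\Omega}|x|\,|{\bf v}(x)|,
\]
and we say that $\bu$ has \emph{profile} $[\phi,\mu]$ if $|x|\,|\bu-\bu_{ref}[\phi,\mu]|\to0$ at infinity. Let $G$ be the harmonic function in $\Omega$ that vanishes on $\partial B$ and for which $G-\log|x|$ is bounded. Given $\ba\in C^\infty(\partial B;\R^2)$ and $m\in\R$, let ${\bf P}_m$ be the divergence-free and curl-free field in $\Omega$ that vanishes at infinity, has circulation $m$ at infinity, and satisfies ${\bf P}_m\cdot\bn=\ba\cdot\bn$ on $\partial B$. Our main existence result is the following.

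\begin{theorem}\label{thm_large}
Let $\ba,{\bf g}\in C^\infty(\partial B;\R^2)$, with $\ba\cdot\bn>0$ on $\partial B$. There is $m_0=m_0(B,\ba)$ with the following property. Let $I\subset\R$ be compact, and assume that each $m\in I$ satisfies at least one of the conditions
\begin{itemize}
\item[{\rm(H1)}] $|m|\ge m_0$;
\item[{\rm(H2)}] $|\ba\cdot\et|\le\ba\cdot\bn$ on $\partial B$;
\item[{\rm(H3)}] $|({\bf P}_m-\ba)\cdot\et|\le2\,\ba\cdot\bn$ on $\partial B$.
\end{itemize}
Then there are $\lambda_0,C,c>0$ such that, for all $\lambda\ge\lambda_0$ and all $m\in I$, problem \eqref{NS} with
\[
\bu^*=\lambda\ba+{\bf g}
\]
has a solution $\bu_{\lambda,m}$ with profile $[\phi,\lambda m]$, and
\begin{equation}\label{estlarge}
|x|\,|\bu_{\lambda,m}(x)-\lambda{\bf P}_m(x)|\le C+C\lambda e^{-c\lambda G(x)}\qquad\text{in }\Omega.
\end{equation}
\end{theorem}

Condition (H1) can always be met. Hence the paradox occurs for \emph{every} obstacle and \emph{every} velocity $\ba$ pointing into it, once the Reynolds number $\lambda$ is large. No smallness or symmetry is required of $\ba$ or ${\bf g}$. Condition (H2) does not involve $m$. Thus, if $\ba$ makes an angle of at most $45^\circ$ with the normal, for instance if the suction is purely normal, then $I$ can be any compact interval.

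We next consider fluxes that need not be large. Fix $\alpha\in(0,1)$. We call a solution $\bar\bu$ with profile $[\bar\phi,\bar\mu]$ \emph{persistent} if there are $\varepsilon,C>0$ such that, whenever $\bu^*$ is smooth and
\[
d:=\|\bu^*-\bar\bu\|_{C^{3,\alpha}(\partial B)}+|\mu-\bar\mu|\le\varepsilon,
\]
problem \eqref{NS} has a solution $\bu$ with profile $[\phi,\mu]$ and $\|\bu-\bar\bu\|_*\le Cd$.

\begin{theorem}\label{thm_pers}\
\begin{itemize}
\item[i)] Let $B$ be the unit disk, $\phi_0>2$ and $\mu_0\in\R$. The Hamel flow ${\bf H}_\mu$ is persistent for all $\mu$ outside a finite set $E$. This set does not contain $\mu_0$, and it is empty if $\mu_0^2\le\phi_0(\phi_0+4)$.
\item[ii)] Let $B$ be arbitrary and $\mu\in\R$. The potential flow $-\phi\nabla G+\mu\nabla^\perp G$ is persistent for all $\phi>2$ outside a set $E'$ which is bounded and can accumulate only at $2$.
\end{itemize}
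\end{theorem}

By compactness, i) gives for each compact $I\subset\R\setminus E$ one neighborhood of $-\phi_0{\bf e}_r+\mu_0{\bf e}_\theta$ in which every datum has a solution for every $\mu\in I$. The results of \cite{GH,LP} concern $\mu$ close to $\mu_0$. Our uniqueness result reads as follows.

\begin{theorem}\label{thm_uniq}\
\begin{itemize}
\item[i)] Let $\bar\bu$ be one of the flows of Theorem \ref{thm_pers}, with $\mu\notin E$ or $\phi\notin E'$ respectively. There is $\delta>0$ such that every solution with $\|\bu-\bar\bu\|_*\le\delta$ has a circulation at infinity. Two such solutions coincide if they have the same boundary values and the same circulation at infinity.
\item[ii)] In the setting of Theorem \ref{thm_large}, there are $\delta,\lambda_1>0$ such that the same conclusions hold in the ball $\|\bu-\bu_{\lambda,m}\|_*\le\delta\lambda$, for all $\lambda\ge\lambda_1$ and $m\in I$.
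\item[iii)] Assume moreover that every $m\in I$ satisfies {\rm(H3)}. For each $M>0$ there is $\lambda_2$ such that the following holds for $\lambda\ge\lambda_2$ and $m\in I$. If $\bu$ is a solution with boundary values $\lambda\ba+{\bf g}$ and circulation $\lambda m$ at infinity, and if
\begin{equation}\label{inward}
\|\bu\|_*\le M\lambda,\qquad\bu\cdot\nabla G\le-\frac{\lambda}{M}|\nabla G|^2\quad\text{in }\Omega,
\end{equation}
then $\bu=\bu_{\lambda,m}$.
\end{itemize}
\end{theorem}

Since ${\bf H}_{\mu_0}=\bu_{ref}[\phi_0,\mu_0]$, item i) applies to every reference flow with $\phi_0>2$. It contains the uniqueness theorem of \cite{GH}, and it requires no bound on derivatives and no decay beyond $1/|x|$. In particular, the bifurcation that was expected in \cite{GH} in connection with the restriction $\phi_0\le3$ does not occur at the reference flows. Item iii) is a partial answer to the question, raised in \cite{GH}, of large perturbations. Outside a disk, \eqref{inward} means that $r|\bu|\le M\lambda$ and $ru_r\le-\lambda/M$, with $M$ as large as we wish.

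The proofs do not use Fourier series on the obstacle. We map $\Omega$ conformally onto a half-cylinder, where an inward flow makes exponentials supersolutions of the vorticity equation. The maximum principle then controls the far field in a single step. When $\lambda\to\infty$, a compactness argument reduces the linearized problem to an Orr-Sommerfeld equation for the asymptotic suction profile. We show that this equation has no nontrivial solution by testing it against the stream function divided by the profile. The same identity applies to the Hamel flows.

Several of these ingredients have precedents. Division by the profile is the quotient method that Guo and Iyer \cite{GI} used for Prandtl layers. An Orr-Sommerfeld analysis at arbitrary flux, for channel flows without reversal, is carried out in \cite{GGKRS}. Boundary layers with suction were studied by Temam and Wang \cite{TW} for the evolution problem, and their energy stability by Doering, Spiegel and Worthing \cite{DSW}. The recent work \cite{MWWWW} justifies a steady expansion in the half-plane when the suction dominates the tangential velocity, the mismatch at the wall and the variation of the outer flow. No such domination is assumed under (H1). Finally, excluding a discrete set of multiples of a potential flow is an idea of Fujita and Morimoto \cite{FM}; see also \cite{RS}.

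Our results have limits. Uniqueness among all solutions with given circulation remains open. We do not treat $\phi\le2$ or obstacles with several components. We also do not know whether $E$ and $E'$ can be nonempty, or whether the alternatives (H1)--(H3) can be dropped.

{\bf Theorems \ref{thm_large}} and {\bf\ref{thm_pers}} are proved in {\bf Section \ref{sec_ex}}, and {\bf Theorem \ref{thm_uniq}} in {\bf Section \ref{sec_un}}. The general linear estimates are gathered in the appendix.

\section{Existence theory}\label{sec_ex}

\subsection{The equations on a half-cylinder}

Let $\Phi$ map $\{|z|>1\}$ conformally onto $\Omega$, with $\Phi(z)=c_0z+O(1)$ at infinity and $c_0>0$. By the Kellogg-Warschawski theorem, $\Phi$ is smooth up to $|z|=1$ and $\Phi'$ does not vanish there. Set $F(\xi)=\Phi(e^\xi)$. Given a scale $\ell\in[1,\infty)$, we use the coordinates
\[
x=F\Big(\frac{t+i\theta}{\ell}\Big),\qquad(t,\theta)\in\cC_\ell:=(0,\infty)\times\R/2\pi\ell\mathbb Z,
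\]
so that $t=\ell G(x)$. We put
\[
V=(V_t,V_\theta)=(\bu\cdot\partial_tx,\ \bu\cdot\partial_\theta x),\qquad\varrho=\Big|F'\Big(\frac{t+i\theta}{\ell}\Big)\Big|^2,\qquad\tau=\frac2\ell .
\]
Then $|V|$ is comparable to $|x||\bu|/\ell$, uniformly in $\ell$. The function $\log\varrho-\tau t$ is bounded, and its derivatives of order $k$ are $O(\ell^{-k})$.

Operators acting on functions of $(t,\theta)$ are the flat ones, with $\nabla^\perp=(-\partial_\theta,\partial_t)$ and $\curl V=\partial_tV_\theta-\partial_\theta V_t$. The vorticity of $\bu$ is $\omega=\ell^2\varrho^{-1}\curl V$. By conformal invariance, the equations $\dv\bu=0$ and $\Delta\omega=\bu\cdot\nabla\omega$ become
\begin{equation}\label{cyl}
\dv V=0,\qquad\cN(V):=\varrho\,(\Delta-V\cdot\nabla)(\varrho^{-1}\curl V)=0.
\end{equation}
Every solution of \eqref{NS} thus gives a solution of \eqref{cyl}. We need the following converse.

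\begin{lemma}\label{lem_back}
Let $V$ be a smooth solution of \eqref{cyl} such that $\curl V$ and its gradient are bounded. Assume that $V\to(-\phi,\mu)/\ell$ uniformly as $t\to\infty$. Then $\bu$ solves \eqref{NS} for some pressure, and it has profile $[\phi,\mu]$.
\end{lemma}

\begin{proof}
In $\Omega$ we have $\Delta\bu-(\bu\cdot\nabla)\bu=\nabla^\perp\omega-\omega\bu^\perp-\nabla|\bu|^2/2$, and this field is curl-free. Its integral along a curve $\{t=\text{const}\}$ equals $\int(\partial_t\omega-\omega V_t)\,{\rm d}\theta$. This quantity is independent of $t$, and it tends to $0$ because $\varrho\to\infty$. Hence the field is a gradient. The constant field $(-\phi,\mu)/\ell$ corresponds to $-\phi\nabla G+\mu\nabla^\perp G=\bu_{ref}[\phi,\mu]+O(|x|^{-2})$, which gives the profile.
\end{proof}

\subsection{Function spaces and backgrounds}

We also allow $\ell=\infty$, in which case $\cC_\infty=(0,\infty)\times\R$ and $\tau=0$. Functions on $\cC_\ell$ are regarded as periodic functions on the half-plane, and $\|\cdot\|_{k,\alpha}$ is the usual $C^{k,\alpha}$ norm there. We say that $\psi$ is \emph{clamped} if $\psi=\partial_t\psi=0$ on $\{t=0\}$.

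\begin{definition}\label{def_back}
Let $\kappa,K>0$. We denote by $X$ the space of clamped functions on $\cC_\ell$, and by $Y$ the space of functions on $\cC_\ell$, for which the respective norms
\[
\|\psi\|_X=\|\psi\|_{4,\alpha}+\|e^{\kappa t}\Delta\psi\|_{2,\alpha},\qquad\|f\|_Y=\|e^{\kappa t}f\|_{0,\alpha}
\]
are finite. A \emph{background} is a triple $(\ell,\varrho,W)$, where $\varrho>0$ is a function and $W$ a divergence-free field on $\cC_\ell$, such that
\[
\|\log\varrho-\tau t\|_{4,\alpha}+\|W\|_{3,\alpha}+\|e^{2\kappa t}\curl W\|_{2,\alpha}\le K,\qquad W_t\le-(\tau+4\kappa).
\]
\end{definition}

A background need not solve \eqref{cyl}. For $\psi\in X$ we have
\[
\cN(W+\nabla^\perp\psi)=\cN(W)+\cL\psi-\cQ(\psi,\psi),
\]
where
\begin{align*}
\cL\psi&=\varrho\,(\Delta-W\cdot\nabla)(\varrho^{-1}\Delta\psi)-\varrho\,\nabla^\perp\psi\cdot\nabla(\varrho^{-1}\curl W),\\
\cQ(\psi,\tilde\psi)&=\varrho\,\nabla^\perp\psi\cdot\nabla(\varrho^{-1}\Delta\tilde\psi).
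\end{align*}
The maps $\cL:X\to Y$ and $\cQ:X\times X\to Y$ are bounded, uniformly in $\ell$. We call the background \emph{nondegenerate} if $\cL$ is injective.

Consider a sequence of backgrounds with the same $\kappa$ and $K$, in which $\ell_j$ is constant or tends to infinity. A \emph{limit} of the sequence is a locally uniform limit, along a subsequence, of translates $(\varrho_j,W_j)(t,\theta+\theta_j)$. By the Arzel\`a-Ascoli theorem, every choice of $(\theta_j)$ produces a limit, and limits are backgrounds. We call the sequence \emph{regular} if all $\ell_j$ are finite and all its limits are nondegenerate.

We shall use the local Schauder and $L^p$ estimates of \cite{ADN} on squares of fixed size, for operators with principal part $\Delta$ or $\Delta^2$. For $\Delta^2$ they hold up to $\{t=0\}$ when $\psi$ and $\partial_t\psi$ are prescribed there. Their constants depend only on bounds for the coefficients, so they are independent of $\ell$ and of the position of the square.

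\subsection{The linearized problem}

The first statement holds for all backgrounds. It is proved in {\bf Appendix \ref{app}}.

\begin{lemma}\label{lem_lin}
There are $C,T>0$, depending only on $\kappa,K,\alpha$, such that every $\psi\in X$ satisfies
\begin{align}
|\nabla\psi|&\le C(1+t)^{-1}\|\psi\|_X,\label{graddecay}\\
\|\psi\|_X&\le C\Big(\|\cL\psi\|_Y+\sup_{t\le T}|\nabla\psi|\Big).\label{apriori}
\end{align}
If $\ell<\infty$, then $\cL:X\to Y$ is a Fredholm operator of index zero.
\end{lemma}

\begin{proposition}\label{prop_inv}
Along a regular sequence of backgrounds, $\cL_j$ is invertible for large $j$ and the norms $\|\cL_j^{-1}\|$ are bounded.
\end{proposition}

\begin{proof}
Since the index is zero, it suffices to exclude a subsequence with $\|\psi_j\|_X=1$ and $\|\cL_j\psi_j\|_Y\to0$. For such a subsequence, \eqref{apriori} gives points with $t_j\le T$ and $|\nabla\psi_j(t_j,\theta_j)|\ge c>0$. Translate by $\theta_j$ and pass to the limit in $C^4_{loc}$. We obtain a nonzero element of $X$ in the kernel of a limit background, which is impossible.
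\end{proof}

The backgrounds that we must test are the \emph{suction profiles}
\begin{equation}\label{model}
\varrho=\text{const}\cdot e^{\tau t},\qquad W=\big(-(\tau+\sigma),\,v(t)\big),\qquad v(t)=b+A(1-e^{-\sigma t}),
\end{equation}
where $\sigma\ge4\kappa$ and $b,A\in\R$. They solve \eqref{cyl}. For $\ell=1$ they are the Hamel flows, and for $\ell=\infty$ they are the asymptotic suction layers.

\begin{proposition}\label{prop_model}
The background \eqref{model} is nondegenerate in each of the following cases:
\begin{itemize}
\item[a)] $A=0$;
\item[b)] $b^2\le(\sigma+\tau)(\sigma+3\tau)$;
\item[c)] $|b|\le b_0$ and $|A|\ge A_0$, where $b_0>0$ is arbitrary and $A_0=A_0(\ell,\sigma,b_0)$;
\item[d)] $\ell=\infty$ and $|A|\le2\sigma$.
\end{itemize}
\end{proposition}

When $\ell=\infty$, a dilation changes $(\sigma,b,A)$ into $(1,b/\sigma,A/\sigma)$. Case c) then covers $|b|\le b_0\sigma$ and $|A|\ge A_0(\infty,1,b_0)\,\sigma$. We prove the proposition in {\bf Section \ref{sec_model}}, after deducing the two existence theorems. The nonlinear step is the same for both.

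\begin{lemma}\label{lem_fix}
Let $(\ell,\varrho,W)$ be a smooth background with $\|\cL^{-1}\|\le\Lambda$. If $\|\cN(W)\|_Y$ is small enough in terms of $\Lambda,\kappa,K,\alpha$, then \eqref{cyl} has a smooth solution $V=W+\nabla^\perp\psi$ with $\|\psi\|_X\le2\Lambda\|\cN(W)\|_Y$. It satisfies $V=W$ on $\{t=0\}$, and $V-W\to0$ uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
If $8\Lambda^2\|\cQ\|\,\|\cN(W)\|_Y\le1$, the map $\psi\mapsto\cL^{-1}(\cQ(\psi,\psi)-\cN(W))$ is a contraction of the stated ball. Its fixed point is smooth by elliptic regularity. The limit follows from \eqref{graddecay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_large}}\label{sec_large}

We take $\ell=\lambda$ and set $\ba_\lambda=\ba+{\bf g}/\lambda$. Define $2\pi$-periodic functions by
\[
s(\vartheta)=|F'(i\vartheta)|\,(\ba_\lambda\cdot\bn)(F(i\vartheta)),\qquad b(\vartheta)=|F'(i\vartheta)|\,(\ba_\lambda\cdot\et)(F(i\vartheta)).
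\]
The boundary condition becomes $V(0,\theta)=(-s,b)(\theta/\lambda)$. We fix $\kappa>0$ such that $s\ge5\kappa$ for all large $\lambda$.

\medskip\noindent{\bf The approximate solution.}
Let $P=(P_t,P_\theta)$ be the bounded field on $\cC_1$ such that $P_t-iP_\theta$ is holomorphic in $t+i\theta$, $P_t(0,\cdot)=-s$, and $P_\theta\to m$ as $t\to\infty$. It represents ${\bf P}_m$ up to an error $O(1/\lambda)$ due to ${\bf g}$. The maximum principle gives $P_t\le-5\kappa$ everywhere. Set $A=P_\theta(0,\cdot)-b$. As $\lambda\to\infty$,
\begin{equation}\label{limdata}
(s,b,A)\to|F'|\,\big(\ba\cdot\bn,\ \ba\cdot\et,\ ({\bf P}_m-\ba)\cdot\et\big)
\end{equation}
in $C^\infty$, uniformly in $m\in I$.

Let $h$ be the bounded harmonic function on $\cC_1$ with $h(0,\cdot)=A/s$, and let $h_1=\partial_th(0,\cdot)$. With $s,A,h_1$ evaluated at $\theta/\lambda$, we define on $\cC_\lambda$
\[
\chi=\Big(\frac As+\frac{t}{\lambda}h_1\Big)e^{-st}-h\Big(\frac t\lambda,\frac\theta\lambda\Big),\qquad W=P\Big(\frac t\lambda,\frac\theta\lambda\Big)+\nabla^\perp\chi.
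\]
On $\{t=0\}$ we have $\chi=0$ and $\partial_t\chi=-A$, so $W$ satisfies the boundary condition exactly. As $t\to\infty$, $W$ tends to $(-\phi/\lambda,m)$. Each $\theta$-derivative of $s,A,h_1$ brings a factor $1/\lambda$. Since $P$ is curl-free and $h$ is harmonic, we get
\begin{equation}\label{Wexp}
W=P\Big(\frac t\lambda,\frac\theta\lambda\Big)-(0,Ae^{-st})+O(\lambda^{-1}),\qquad\curl W=Ase^{-st}+O(\lambda^{-1}e^{-4\kappa t}).
\end{equation}
The derivatives of the remainders obey the same bounds, uniformly in $m\in I$. Thus $(\lambda,\varrho,W)$ is a background for large $\lambda$, with $K$ independent of $\lambda$ and $m$.

Because $\nabla\log\varrho=O(1/\lambda)$ together with its derivatives,
\[
\cN(W)=As^2(s+W_t)e^{-st}+O(\lambda^{-1}e^{-4\kappa t}).
\]
By \eqref{Wexp}, $|s+W_t|\le C(1+t)/\lambda$ and $|\nabla(s+W_t)|\le C/\lambda$. Therefore
\begin{equation}\label{resid}
\|\cN(W)\|_Y\le C/\lambda.
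\end{equation}

\noindent{\bf Uniform invertibility.}
We claim that every sequence of these backgrounds with $\lambda_j\to\infty$ and $m_j\in I$ is regular. After extraction, $m_j\to m\in I$ and $\theta_j/\lambda_j\to\vartheta$ modulo $2\pi$. By \eqref{Wexp}, the corresponding limit is the profile \eqref{model} with $\ell=\infty$ and with $(\sigma,b,A)$ equal to the right-hand side of \eqref{limdata} at $\vartheta$.

Under (H2) we have $|b|\le\sigma$, and {\bf Proposition \ref{prop_model}} b) applies. Under (H3), case d) applies. For (H1), let $b_0=1+\max|\ba\cdot\et|/(\ba\cdot\bn)$. Since ${\bf P}_m={\bf P}_0+m\nabla^\perp G$, the quantity $A-m$ is bounded independently of $m$ and $\vartheta$. We may thus choose $m_0(B,\ba)$ such that $|m|\ge m_0$ implies $|A|\ge A_0(\infty,1,b_0)\,\sigma$ for every $\vartheta$. Then case c) applies, and the claim is proved.

By {\bf Proposition \ref{prop_inv}}, there are $\Lambda$ and $\lambda_0$ such that $\|\cL^{-1}\|\le\Lambda$ for all $\lambda\ge\lambda_0$ and $m\in I$. Increasing $\lambda_0$ and using \eqref{resid}, we obtain from {\bf Lemma \ref{lem_fix}} a solution $V_{\lambda,m}$ with
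\begin{equation}\label{close}
\sup|V_{\lambda,m}-W|\le C/\lambda.
\end{equation}
{\bf Lemma \ref{lem_back}} turns it into a solution $\bu_{\lambda,m}$ of \eqref{NS} with profile $[\phi,\lambda m]$. Estimate \eqref{estlarge} follows from \eqref{Wexp}, \eqref{close} and $t=\lambda G$. \qed

\subsection{Proof of Theorem \ref{thm_pers}}\label{sec_pers}

We take $\ell=1$. Each flow $\bar\bu$ in the statement corresponds to a field $\bar W$ with $\bar W_t=-\bar\phi$. It is a background if $2+5\kappa\le\bar\phi$.

\medskip\noindent{\bf Nondegeneracy implies persistence.}
Assume that $\bar W$ is nondegenerate, so that $\cL_{\bar W}$ is invertible by {\bf Lemma \ref{lem_lin}}. Given $\bu^*$ and $\mu$, set
\[
W=\bar W+(\bar\phi-\phi,\ \mu-\bar\mu)+\nabla^\perp\chi .
\]
We choose $\chi$ smooth and supported in $\{t\le1\}$, with $\|\chi\|_{4,\alpha}\le Cd$, such that $W$ takes the prescribed boundary values. This is possible because the normal component that remains to be corrected has mean zero. For small $d$, $W$ is a background and
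\[
\|\cN(W)\|_Y+\|\cL_W-\cL_{\bar W}\|\le Cd.
\]
{\bf Lemmas \ref{lem_fix}} and {\bf\ref{lem_back}} now give persistence.

We therefore let $E$ and $E'$ be the sets of parameters for which $\bar W$ is degenerate. To describe them we use the analytic Fredholm theorem (see \cite[Chapter IV, \S5]{Kato}). It states that, if $T_0+zT_1$ is Fredholm of index zero for all $z$ in an interval and invertible for one of them, then the values of $z$ for which it is not invertible have no accumulation point in that interval.

\medskip\noindent{\bf Hamel flows.}
The flow \eqref{Hamel} is \eqref{model} with $\tau=2$, $\sigma=\phi_0-2$, $b=\mu_0$ and $A=\mu-\mu_0$. By cases a), b) and c) of {\bf Proposition \ref{prop_model}}, the set $E$ does not contain $\mu_0$, is empty if $\mu_0^2\le\phi_0(\phi_0+4)$, and is bounded. Since $\cL$ is affine in $\mu$, the set $E$ is finite.

\medskip\noindent{\bf Potential flows.}
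Here $\bar W=(-\phi,\mu)$. If $\psi$ is in the kernel, then $w=\varrho^{-1}\Delta\psi$ solves $\Delta w=\bar W\cdot\nabla w$. By {\bf Lemma \ref{lem_max}} i) and interior estimates, $w$ and its derivatives are $O(e^{-\gamma t})$ for every $\gamma<\phi$. Hence the kernel does not depend on $\kappa$.

For $\phi\ge10$ the same decay allows us to pass to the scale $\ell=\phi$. The rescaled $\psi$ lies in the kernel of the background $(-1,\mu/\phi)$, with $\kappa=1/5$. As $\phi\to\infty$, all limits of these backgrounds are of the form \eqref{model} with $A=0$. By {\bf Propositions \ref{prop_inv}} and {\bf\ref{prop_model}}, $E'$ is bounded. At the scale $\ell=1$, the operator $\cL$ is affine in $\phi$. So $E'\cap[2+5\kappa,\infty)$ is finite for every $\kappa>0$. \qed

\subsection{Proof of Proposition \ref{prop_model}}\label{sec_model}

Case d) is contained in {\bf Lemma \ref{lem_liouville}} below, whose proof uses only \eqref{graddecay}. We treat a), b) and c). For the background \eqref{model},
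\begin{equation}\label{Lmodel}
\cL\psi=\big[(\partial_t-\tau)(\partial_t+\sigma)+\partial_\theta^2\big]\Delta\psi-\partial_\theta\big[v\Delta\psi-(v''-\tau v')\psi\big].
\end{equation}

\subsubsection{Reduction to a single frequency}

We first show that a nontrivial complexified kernel contains a function $y(t)e^{ik\theta}\not\equiv0$, with $k$ real. For $\ell<\infty$ it suffices to take a Fourier coefficient, and then $k\in\ell^{-1}\mathbb Z$.

For $\ell=\infty$ we adapt a classical argument of Beurling \cite{Beurling}. Let $\psi\ne0$ be in the kernel. Choose $k$ in the support of the Fourier transform of $\psi(t,\cdot)$ for some $t$. Let $\chi_j$ be a Schwartz function whose Fourier transform equals $1$ near $k$ and is supported in $[k-1/j,k+1/j]$. The convolution $\psi_j=\chi_j*\psi$ in $\theta$ is a nonzero element of the kernel. Normalize it in $X$. By \eqref{apriori}, after a translation we have $|\nabla\psi_j(t_j,0)|\ge c>0$ for some $t_j\le T$. A subsequence converges, boundedly and in $C^4_{loc}$, to a nonzero element of the kernel. For each $t$, the Fourier transform of the limit is supported in $\{k\}$. As the limit is bounded, it has the form $y(t)e^{ik\theta}$.

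Set $D={\rm d}/{\rm d}t$, $\eta=y''-k^2y$ and $U=1-e^{-\sigma t}$. By \eqref{Lmodel},
\begin{equation}\label{OS}
(D-\tau)(D+\sigma)\eta-k^2\eta=ikb\,\eta+ikA\big[U\eta-(U''-\tau U')y\big],\qquad y(0)=y'(0)=0.
\end{equation}
Here $y$ is smooth and bounded, and $\eta,\eta',\eta''$ decay exponentially. Integration by parts gives
\begin{equation}\label{orth}
\int_0^\infty\eta\,e^{-|k|t}\,{\rm d}t=0.
\end{equation}

Suppose that $kA=0$. Then \eqref{OS} has constant coefficients in $\eta$, with characteristic roots
\begin{equation}\label{roots}
\zeta_\pm=\frac{\tau-\sigma}{2}\pm\sqrt{\frac{(\sigma+\tau)^2}{4}+k^2+ikb},\qquad\Re\zeta_+\ge\tau,\quad\Re\zeta_-\le-\sigma.
\end{equation}
So $\eta$ is a multiple of $e^{\zeta_-t}$, and \eqref{orth} forces $\eta=0$. Hence $y=0$. This proves a), and it allows us to assume $k\ne0$ from now on. In that case $|k|\ge\tau/2$, and $y$ decays exponentially together with four derivatives.

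\subsubsection{The positivity identity}

The function $q=y/U$ is smooth on $[0,\infty)$, with $q(0)=0$ and $y''(0)=2\sigma q'(0)$. Let $I_n=\Re\int_0^\infty(D^ny)\,\bar q$. Integrating by parts and using $U(0)=q(0)=0$, we find
\begin{align*}
I_0&=\int U|q|^2,\qquad I_1=\frac12\int U'|q|^2,\qquad I_2=\int\Big(-U|q'|^2+\frac12U''|q|^2\Big),\\
I_3&=-\Re\int y''\bar q'=\int\Big(-\frac32U'|q'|^2+\frac12U'''|q|^2\Big),\\
I_4&=2\sigma|q'(0)|^2+\Re\int y''\bar q''=\sigma|q'(0)|^2+\int\Big(U|q''|^2-2U''|q'|^2+\frac12U''''|q|^2\Big).
\end{align*}
Multiply \eqref{OS} by $\bar q$, integrate, and take the real part. The left-hand side gives
\[
\cE=I_4+(\sigma-\tau)I_3-(\sigma\tau+2k^2)I_2-(\sigma-\tau)k^2I_1+k^2(k^2+\sigma\tau)I_0.
\]
Since $U''=-\sigma U'$, this equals
\begin{equation}\label{energy}
\begin{aligned}
\cE={}&\sigma|q'(0)|^2+\int U\Big(|q''|^2+(2k^2+\sigma\tau)|q'|^2+k^2(k^2+\sigma\tau)|q|^2\Big)\\
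&+\frac12\int U'\Big((\sigma+3\tau)|q'|^2+(\sigma+\tau)k^2|q|^2\Big).
\end{aligned}
\end{equation}
On the right-hand side, the term containing $A$ does not contribute, because
\[
\int\big[U\eta-(U''-\tau U')y\big]\bar q=-\int\big(|y'|^2+k^2|y|^2\big)-\int(U''-\tau U')U|q|^2
\]
is real. Moreover $\Im\int\eta\bar q=-\Im\int y'\bar q'=-\Im\int U'q\bar q'$. We conclude that, whatever the value of $A$,
\begin{equation}\label{key}
\cE\le|kb|\int U'|q|\,|q'|.
\end{equation}
The second line of \eqref{energy} is at least $\sqrt{(\sigma+\tau)(\sigma+3\tau)}\,|k|\int U'|q||q'|$. In case b), the first line must therefore vanish, and $q=0$.

\subsubsection{Large values of $A$}

Suppose that c) fails. Then there are nontrivial solutions $q_j$ with parameters $|b_j|\le b_0$, $|A_j|\to\infty$ and $k_j\ne0$. We omit the index for the moment and set $N_0=\int U'|q|^2$ and $N_1=\int U'|q'|^2$. By \eqref{energy} and \eqref{key},
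\begin{equation}\label{two}
\frac\sigma2N_1\le\cE\le b_0|k|\sqrt{N_0N_1}.
\end{equation}
From $N_0=\frac2\sigma\Re\int U'q\bar q'$ we get $N_0\le4N_1/\sigma^2$. Then \eqref{two} yields $|k|\ge\sigma^2/(4b_0)$. From $N_0=-2\Re\int Uq\bar q'$ and \eqref{energy} we get $N_0\le2\cE/|k|^3$. Then \eqref{two} yields $|k|\le4b_0^2/\sigma$. After extraction, $k_j\to k\ne0$, with $|k|\ge\tau/2$.

Normalize $\cE=1$. Since $U+U'/\sigma=1$, formula \eqref{energy} bounds $q_j$ in $H^1_0(0,\infty)$. By \eqref{two}, $N_0$ is bounded from below. As $U'$ vanishes at infinity, $N_0$ is weakly continuous on $H^1_0$. So a subsequence converges weakly to some $q\ne0$. Divide \eqref{OS} by $ik_jA_j$ and pass to the limit in the sense of distributions. We obtain
\[
(U^2q')'-k^2U^2q+\tau UU'q=0.
\]
Testing with $\bar q$ gives
\[
\int U^2\Big(\Big|q'+\frac\tau2q\Big|^2+\Big(k^2-\frac{\tau^2}{4}\Big)|q|^2\Big)=0.
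\]
Hence $q'=-\tau q/2$. Since $q(0)=0$, we get $q=0$, a contradiction. \qed

\section{Uniqueness at given circulation}\label{sec_un}

The proof of {\bf Theorem \ref{thm_uniq}} rests on three statements. The first shows that the vorticity of a bounded inward solution decays automatically.

\begin{lemma}\label{lem_decay}
Let $\ell<\infty$ and let $\varrho$ be as in Definition \ref{def_back}. Let $V$ be a smooth solution of \eqref{cyl} with $|V|\le K$ and $V_t\le-(\tau+3\kappa)$. Then
\[
\|V\|_{3,\alpha}+\|e^{2\kappa t}\curl V\|_{2,\alpha}\le C(\kappa,K,\alpha),
\]
where the norms are taken in $\{t\ge1\}$. If also $\|V(0,\cdot)\|_{3,\alpha}\le K$, the bound holds in $\{t\ge0\}$.
\end{lemma}

For such a solution the vorticity is integrable in $\Omega$. By Stokes' formula the circulation at infinity exists, and it equals $\ell$ times the limit of the mean of $V_\theta(t,\cdot)$. We will use the following consequence. Let $V,V'$ be bounded divergence-free fields on $\cC_\ell$, $\ell<\infty$, with exponentially decaying curls, the same boundary values and the same circulation at infinity. Then
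\begin{equation}\label{stream}
V-V'=\nabla^\perp\psi\qquad\text{with $\psi$ clamped and bounded.}
\end{equation}
Indeed, $V-V'$ has no flux, so a clamped stream function exists on $\cC_\ell$. Its mean $\bar\psi(t)$ satisfies $\bar\psi'\to0$, and $\bar\psi''$ decays exponentially. Hence $\bar\psi$ is bounded, and so is $\psi$ because $\nabla\psi$ is bounded.

The second statement is the local uniqueness property.

\begin{proposition}\label{prop_uniq}
Let $(\ell_j,\varrho_j,W_j)$ be a regular sequence of backgrounds. Let $V_j,V_j'$ be smooth solutions of \eqref{cyl} with the same boundary values and the same circulation at infinity. If
\[
\sup|V_j-W_j|+\sup|V_j'-W_j|\to0,
\]
then $V_j=V_j'$ for large $j$.
\end{proposition}

The third is a Liouville property in the half-plane, in which $\psi$ may have any size.

\begin{lemma}\label{lem_liouville}
Consider the background \eqref{model} with $\ell=\infty$ and $|A|\le2\sigma$. If $\epsilon\in\{0,1\}$ and $\psi\in X$ solves $\cL\psi=\epsilon\,\cQ(\psi,\psi)$, then $\psi=0$.
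\end{lemma}

We first deduce the theorem, and then prove these statements in the subsections below.

\begin{proof}[Proof of Theorem \ref{thm_uniq}]
In i) and ii), for $\delta$ small and $\lambda$ large, all solutions in the ball satisfy the hypotheses of {\bf Lemma \ref{lem_decay}}. They therefore have a circulation at infinity.

If i) failed for every $\delta=1/j$, we would contradict {\bf Proposition \ref{prop_uniq}} for the constant sequence $W_j=\bar W$ of {\bf Section \ref{sec_pers}}. This sequence is regular because its limits are translates of $\bar W$. If ii) failed for every $\delta=1/j$ and $\lambda_1=j$, we would contradict the same proposition for the backgrounds of {\bf Section \ref{sec_large}}, in view of \eqref{close}.

For iii), consider $\lambda_j\to\infty$, $m_j\in I$, and solutions $\bu_j$ as in the statement. We must show that $\bu_j=\bu_{\lambda_j,m_j}$ for large $j$. At the scale $\ell=\lambda_j$, condition \eqref{inward} gives $|V_j|\le CM$ and $(V_j)_t\le-1/M$. Decrease $\kappa$ so that $4\kappa\le1/M$, and let $W_j$ be the backgrounds of {\bf Section \ref{sec_large}}. For large $j$, {\bf Lemma \ref{lem_decay}} applies up to the boundary. By \eqref{stream} and {\bf Lemma \ref{lem_max}} ii), we have $V_j=W_j+\nabla^\perp\psi_j$ with $\|\psi_j\|_X\le C$.

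Suppose that $\sup|\nabla\psi_j|$ does not tend to $0$. By \eqref{graddecay}, along a subsequence $|\nabla\psi_j(t_j,\theta_j)|\ge c>0$ with $t_j$ bounded. Translate by $\theta_j$ and pass to the limit, using \eqref{resid}. We obtain a nonzero $\psi\in X$ with $\cL\psi=\cQ(\psi,\psi)$, for a background \eqref{model} with $\ell=\infty$. By (H3) this background satisfies $|A|\le2\sigma$, which contradicts {\bf Lemma \ref{lem_liouville}}. Hence $\sup|V_j-W_j|\to0$, and {\bf Proposition \ref{prop_uniq}} concludes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem_decay}}

On each square write $V=\nabla^\perp\Psi$, with $\Psi$ vanishing at the center. Then $\Psi$ is bounded in $C^1$ on the square, and it solves
\[
\varrho\,(\Delta-V\cdot\nabla)(\varrho^{-1}\Delta\Psi)=0.
\]
We regard this as a linear equation with principal part $\Delta^2$ and bounded coefficients. The $W^{4,p}$ estimates, followed by the Schauder estimates, bound $V$ in $C^{3,\alpha}(\{t\ge1/2\})$. They give the same bound up to $\{t=0\}$ when the boundary values are bounded in $C^{3,\alpha}$.

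Since $\varrho\to\infty$, the function $w=\varrho^{-1}\curl V$ tends to $0$ as $t\to\infty$. It solves $\Delta w=V\cdot\nabla w$. {\bf Lemma \ref{lem_max}} i), with $\gamma=\tau+2\kappa$ and $t_0=1/2$, gives $|w|\le Ce^{-(\tau+2\kappa)t}$. The interior Schauder estimates for $w$ then bound its derivatives in the same way. \qed

\subsection{Proof of Proposition \ref{prop_uniq}}

Assume that $V_j\ne V_j'$ along a subsequence. For large $j$, {\bf Lemma \ref{lem_decay}} applies to both fields. By \eqref{stream}, $V_j-V_j'$ is a positive multiple of $\nabla^\perp\psi_j$, where $\psi_j$ is clamped and bounded and
\begin{equation}\label{normal}
\sup e^{-\kappa t}|\nabla\psi_j|=1.
\end{equation}
With $w_j=\varrho_j^{-1}\Delta\psi_j$, the difference of the two equations reads
\begin{equation}\label{diff1}
(\Delta-V_j\cdot\nabla)w_j=\nabla^\perp\psi_j\cdot\nabla(\varrho_j^{-1}\curl V_j').
\end{equation}

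Near the boundary we have no bound on the derivatives of $V_j'$, so we also need a divergence form. Set
\[
S(V,Z)=\tfrac12\big(V\otimes Z+Z\otimes V-(V\cdot Z)\,{\rm Id}\big).
\]
For divergence-free $V$ we have $\dv S(V,V)=(\curl V)V^\perp$. Hence $V\cdot\nabla(\varrho^{-1}\curl V)=\curl(\varrho^{-1}\dv S(V,V))$, and \eqref{diff1} is equivalent to
\begin{equation}\label{diff2}
\Delta(\varrho_j^{-1}\Delta\psi_j)=\curl\big(\varrho_j^{-1}\dv S(V_j+V_j',\nabla^\perp\psi_j)\big).
\end{equation}

\noindent{\bf Far field.}
By \eqref{normal}, $\psi_j$ is bounded in $C^1(\{t\le3\})$. By {\bf Lemma \ref{lem_decay}}, equation \eqref{diff1} is a fourth-order equation for $\psi_j$ whose coefficients are uniformly H\"older in $\{t\ge1\}$. Interior estimates give $|w_j|\le C$ on $\{t=2\}$. For $t\ge2$, the right-hand side of \eqref{diff1} is bounded by $Ce^{\kappa t}e^{-(\tau_j+2\kappa)t}$. The two parts of {\bf Lemma \ref{lem_max}} then yield
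\begin{equation}\label{far}
|\Delta\psi_j|\le Ce^{-\kappa t}\quad\text{for }t\ge2,\qquad|\psi_j|+|\nabla\psi_j|\le C\quad\text{for }t\ge0.
\end{equation}
Comparing with \eqref{normal}, we find points with $t_j$ bounded and $|\nabla\psi_j(t_j,\theta_j)|\ge1/2$.

\medskip\noindent{\bf Passage to the limit.}
By \eqref{far}, the right-hand side of \eqref{diff2} is a sum of derivatives of order at most two of uniformly bounded functions. The local $L^p$ estimates for the Dirichlet problem in divergence form \cite[\S15]{ADN} bound $\psi_j$ in $W^{2,p}$ on all unit squares, including those at the boundary, for every $p<\infty$. After translation by $\theta_j$ and extraction, $\psi_j\to\psi\ne0$ in $C^1_{loc}$ up to the boundary. At the same time $V_j$ and $V_j'$ converge locally uniformly to the field $W$ of a limit background.

The function $\psi$ is clamped and bounded, and it is a weak solution of
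\[
\Delta(\varrho^{-1}\Delta\psi)=2\curl\big(\varrho^{-1}\dv S(W,\nabla^\perp\psi)\big).
\]
This is the equation $\cL\psi=0$. Since $W$ is bounded in $C^{3,\alpha}$, elliptic regularity gives $\|\psi\|_{4,\alpha}<\infty$. The first bound in \eqref{far} and the interior Schauder estimates for $\varrho^{-1}\Delta\psi$ then show that $\psi\in X$. This contradicts the nondegeneracy of the limit. \qed

\subsection{Proof of Lemma \ref{lem_liouville}}

With $V=W+\epsilon\nabla^\perp\psi$, the equation reads
\begin{equation}\label{half}
\Delta^2\psi-V\cdot\nabla\Delta\psi+v''\partial_\theta\psi=0.
\end{equation}
Let $\chi(\theta)\in[0,1]$ equal $1$ for $|\theta|\le R$ and $0$ for $|\theta|\ge R+1$, with two derivatives bounded independently of $R$. Set
\[
e_R=\iint_{R\le|\theta|\le R+1}\Big(|\nabla\psi|^2+e^{-\kappa t}(|\psi|+|\nabla\psi|)\Big)\,{\rm d}t\,{\rm d}\theta.
\]
By \eqref{graddecay}, $e_R$ is bounded independently of $R$. Below, constants may depend on $\|\psi\|_X$.

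We multiply \eqref{half} by $\chi\psi$ and integrate over the half-plane. No boundary terms appear, because $\psi$ is clamped, $\Delta\psi$ decays exponentially and $\nabla\psi\to0$. The first term gives $\iint\chi|\Delta\psi|^2+O(e_R)$, and the last gives $O(e_R)$. Since $\nabla^\perp\psi\cdot\nabla\psi=0$, the second gives $\iint\chi\,\Delta\psi\,W\cdot\nabla\psi+O(e_R)$. We now use
\begin{align*}
\Delta\psi\,W\cdot\nabla\psi&=\dv\Big((W\cdot\nabla\psi)\nabla\psi-\tfrac12|\nabla\psi|^2W\Big)-v'\partial_t\psi\,\partial_\theta\psi,\\
\iint\chi\big(|\nabla^2\psi|^2-|\Delta\psi|^2\big)&=\iint\chi''|\partial_t\psi|^2.
\end{align*}
These identities lead to
\[
\iint\chi|\nabla^2\psi|^2=\iint\chi\,v'\,\partial_t\psi\,\partial_\theta\psi+O(e_R).
\]
For fixed $\theta$, the gradient of $\psi$ vanishes at $t=0$. Therefore
\[
|\partial_t\psi\,\partial_\theta\psi|\le t\,\|\partial_t^2\psi\|_{L^2_t}\|\partial_t\partial_\theta\psi\|_{L^2_t}\le\frac{t}{2\sqrt2}\,\|\nabla^2\psi\|_{L^2_t}^2.
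\]
As $\int_0^\infty t|v'|\,{\rm d}t=|A|/\sigma\le2$, we obtain
\begin{equation}\label{SV}
\Big(1-\frac1{\sqrt2}\Big)\iint\chi|\nabla^2\psi|^2\le Ce_R.
\end{equation}

It follows that $\nabla^2\psi\in L^2(\cC_\infty)$. By Poincar\'e's inequality in $t$, for each fixed $L$ the part of $e_R$ coming from $\{t\le L\}$ tends to $0$ as $R\to\infty$. By \eqref{graddecay}, the remaining part is $O(1/L)$ uniformly in $R$. Hence $e_R\to0$. Then \eqref{SV} gives $\nabla^2\psi=0$, and so $\psi=0$. \qed

\appendix

\section{Proof of Lemma \ref{lem_lin}}\label{app}

We begin with the two comparison estimates that were used above.

\begin{lemma}\label{lem_max}
Let $t_0\in[0,2]$ and $N,\gamma,\kappa>0$. All hypotheses below refer to the half-plane $\{t\ge t_0\}$.
\begin{itemize}
\item[i)] Let $V$ be bounded, with $V_t\le-(\gamma+\kappa)$. Let $w$ be a bounded $C^2$ function that tends to $0$ uniformly as $t\to\infty$. If $|(\Delta-V\cdot\nabla)w|\le Ne^{-\gamma t}$ and $|w(t_0,\cdot)|\le Ne^{-\gamma t_0}$, then $|w|\le(1+\frac1{\gamma\kappa})Ne^{-\gamma t}$.
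\item[ii)] Let $\psi$ be a bounded $C^2$ function with $|\Delta\psi|\le Ne^{-\kappa t}$ and $|\psi(t_0,\cdot)|\le N$. Then $|\psi|\le C(\kappa)N$, and $|\nabla\psi|\le C(\kappa)N/t$ for $t\ge t_0+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), note that $(\Delta-V\cdot\nabla)e^{-\gamma t}\le-\gamma\kappa e^{-\gamma t}$. The function $z=\pm w-(1+\frac1{\gamma\kappa})Ne^{-\gamma t}$ therefore satisfies
\[
(\Delta-V\cdot\nabla)z\ge\gamma\kappa Ne^{-\gamma t}.
\]
Suppose that $\sup z>0$. For small $\epsilon>0$, the function $z-\epsilon\sqrt{1+\theta^2}$ then has an interior maximum, at a height $t$ bounded independently of $\epsilon$. At that point $(\Delta-V\cdot\nabla)z\le C\epsilon$, which is a contradiction as $\epsilon\to0$.

For ii), the function $\pm\psi-N-N\kappa^{-2}(1-e^{-\kappa t})$ is bounded, subharmonic and nonpositive on $\{t=t_0\}$. So it is nonpositive. The gradient bound follows from the interior estimate for the Poisson equation on discs of radius $(t-t_0)/2$.
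\end{proof}

\noindent{\bf The estimates.}
Inequality \eqref{graddecay} follows from {\bf Lemma \ref{lem_max}} ii). To prove \eqref{apriori}, let
\[
N=\|\cL\psi\|_Y+\sup e^{-\kappa t}|\nabla\psi|.
\]
The operator $\cL$ is $\Delta^2$ plus lower order terms with coefficients bounded in $C^{0,\alpha}$. The boundary Schauder estimate thus gives $|\Delta\psi|\le CN$ on $\{t=0\}$. The function $w=\varrho^{-1}\Delta\psi$ solves
\begin{equation}\label{weq}
(\Delta-W\cdot\nabla)w=\varrho^{-1}\cL\psi+\nabla^\perp\psi\cdot\nabla(\varrho^{-1}\curl W),
\end{equation}
and the right-hand side is bounded by $CNe^{-(\tau+\kappa)t}$. {\bf Lemma \ref{lem_max}} gives first $|\Delta\psi|\le CNe^{-\kappa t}$ and then $|\psi|\le CN$. The Schauder estimates for $\cL$ now give $\|\psi\|_{4,\alpha}\le CN$. The interior Schauder estimates for \eqref{weq} give $\|e^{\kappa t}\Delta\psi\|_{2,\alpha}\le CN$. Hence $\|\psi\|_X\le CN$. Finally,
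\[
\sup e^{-\kappa t}|\nabla\psi|\le\sup_{t\le T}|\nabla\psi|+Ce^{-\kappa T}\|\psi\|_X,
\]
and the last term is absorbed when $T$ is large.

\medskip\noindent{\bf The index.}
Let $\ell<\infty$. The map $\psi\mapsto\nabla\psi|_{\{t\le T\}}$ is then compact from $X$ into $C^0$. By \eqref{apriori}, $\cL$ has a finite-dimensional kernel and closed range. The same holds along the path of backgrounds
\[
\varrho^{1-z}e^{z\tau t},\qquad(1-z)W+z\big(-(\tau+4\kappa),0\big),\qquad z\in[0,1].
\]
The index is constant along a continuous path of semi-Fredholm operators \cite[Chapter IV, \S5]{Kato}. It remains to show that $\cL$ is bijective at $z=1$, that is, for \eqref{model} with $\sigma=4\kappa$ and $A=b=0$.

This operator is injective by {\bf Proposition \ref{prop_model}} a), whose proof for finite $\ell$ uses only Fourier coefficients. Since its range is closed, $\|\psi\|_X\le C\|\cL\psi\|_Y$.

Let $f=f_k(t)e^{ik\theta}\in Y$. The roots \eqref{roots} satisfy $\zeta_-<-\kappa<\zeta_+$. So variation of constants gives a solution of
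\[
(D-\tau)(D+\sigma)\eta-k^2\eta=f_k
\]
with $e^{\kappa t}\eta\in C^{2,\alpha}$. Adding a multiple of $e^{\zeta_-t}$, we arrange that \eqref{orth} holds. The solution of $y''-k^2y=\eta$ with $y(0)=y'(0)=0$ is then bounded, and $\psi=ye^{ik\theta}\in X$ solves $\cL\psi=f$.

For general $f\in Y$, the Fej\'er means of $f$ in $\theta$ are bounded in $Y$ and converge to $f$ locally uniformly. Their preimages are bounded in $X$. A subsequence converges in $C^4_{loc}$ to some $\psi\in X$ with $\cL\psi=f$. \qed

\end{document}
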